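\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathrm{res}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\note}{\mathsf{note}}
\newcommand{\all}{\mathsf{all}}

\begin{document}

\title{Fully Abstract Intersection Typings and Decidable Separation for the $\lambda\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\lambda\mu$-calculus, intersection types, full abstraction, B\"ohm's theorem, decidability}

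\begin{abstract}
The intersection type system of van Bakel, Barbanera and de'Liguoro for Parigot's $\lambda\mu$-calculus is complete for a continuation model, and hence invariant under conversion. It nevertheless distinguishes observationally equivalent terms. We single out a recursively generated class of \emph{sequential} typings, and show that inclusion of sequential typings is exactly the observational pre-order induced by head normalisation.

We then prove that a finite, computable set of sequential typings suffices to compare any two normal forms. Observational equivalence of untyped $\lambda\mu$-normal forms is decidable, although B\"ohm's theorem fails for the calculus.
\end{abstract}

\maketitle

\section*{Introduction}

Parigot's $\lambda\mu$-calculus \cite{Par} extends the $\lambda$-calculus with names for continuations. Van Bakel, Barbanera and de'Liguoro \cite{BBL} extracted an intersection type system for it from the continuation model of Streicher and Reus \cite{SR}. Their main theorem says that the typings of a term describe exactly its denotation in that model. In particular, convertible terms have the same typings.

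For the pure $\lambda$-calculus much more is known. Call two terms observationally equivalent when no context makes one of them head-normalising and the other not. Hyland and Wadsworth \cite{Hyl,Wad} proved that this is equality in Scott's $D_\infty$, so it is captured by the intersection types of that model. By B\"ohm's theorem \cite{Boh}, it coincides on normal forms with $\eta$-convertibility, and is therefore decidable there.

Neither characterisation survives in $\lambda\mu$. David and Py \cite{DP} found extensionally distinct normal forms that no context separates. A variant of their example shows that the system of \cite{BBL} is too fine, whatever non-trivial lattice of results is chosen (Ex.~\ref{ex:DP}). The usual remedy has been to add contexts: separation and full abstraction results hold for Saurin's larger $\Lambda\mu$-calculus and its relatives \cite{Sau,Las,Car}. Those results concern a different equivalence. To our knowledge, it has not been known whether one can decide if two normal forms of Parigot's own calculus are separable.

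We strengthen the theorem of \cite{BBL} in two steps, leaving the calculus and the typing rules unchanged. First, we replace completeness for the model by completeness for observation. We define a class of sequential typings such that, for arbitrary terms, $M$ is observationally below $N$ if and only if every sequential typing of $M$ is a typing of $N$ (Thm.~\ref{thm:FA}). This step adapts the classical method of definable finite elements \cite{Mil}.

The second step is our main result (Thm.~\ref{thm:main}). From two normal forms one can compute a finite set of sequential typings that settles their comparison, and \emph{the observational pre-order on normal forms is decidable}. The terms may be open, they need not be simply typeable, and the contexts are arbitrary.

The difficulty is that a context can pass unboundedly much information through a continuation, while a term can keep that information from reaching the rest of the context. The first fact rules out the finiteness arguments of the simply typed case \cite{Pad,Lai}, and the second defeats the B\"ohm-out technique. We represent a context as a \emph{protocol}, run by agents that sit at the nodes of the two normal forms but do not know at which node they are. We then transform every separating protocol into one whose cost is bounded in terms of the two normal forms alone. In the new protocol, agents circulate the data on which their computations depend, and use it to predict most replies without asking for them.

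\subsection*{Outline of this paper}
Sect.~\ref{sec:calc} recalls the calculus and the results of \cite{BBL}. Sect.~\ref{sec:tests} reduces contexts to finite tests, and Sect.~\ref{sec:seq} proves full abstraction. Protocols are introduced in Sect.~\ref{sec:prot} and bounded in Sect.~\ref{sec:bound}, which ends with the main theorem. Sect.~\ref{sec:rel} discusses related work.

\section{The $\lambda\mu$-calculus and its intersection types}\label{sec:calc}

\begin{defi}[Terms and Reduction \cite{Par}]
Terms are given by $M,N::=x\mid\lambda x.M\mid MN\mid\mu\alpha.\mathsf C$, where $\mathsf C::=[\beta]M$. Reduction is the compatible closure of
\[
(\lambda x.M)N\to M[N/x],\quad
(\mu\alpha.\mathsf C)N\to\mu\alpha.\mathsf C[\alpha\Leftarrow N],\quad
[\alpha]\mu\beta.\mathsf C\to\mathsf C[\alpha/\beta],
\]
where $[\alpha\Leftarrow N]$ recursively replaces each $[\alpha]P$ by $[\alpha]PN$. \emph{Head normal forms} are given by $H::=xM_1\cdots M_n\mid\lambda x.H\mid\mu\alpha.[\beta]H$, where in the last case $H$ is not a $\mu$-abstraction.
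\end{defi}

\begin{defi}[Observational Pre-order]
We write $M\lesssim N$ if, for every context $\mathcal C[\,]$, the term $\mathcal C[N]$ reduces to a head normal form whenever $\mathcal C[M]$ does.
\end{defi}

Let $R=\{\bot\sqsubset\top\}$, and let $D=[C\to R]$ and $C=D\times C$ be the inverse limit solution in $\omega$-algebraic lattices. An element $k\in C$ is a sequence $(k_0,k_1,\dots)$ in $D$. It is compact when its entries are compact and almost all $\bot$. Terms are interpreted by
\begin{align*}
\Sem{x}e\,k&=e(x)\,k,&
\Sem{\lambda x.M}e\,k&=\Sem{M}e[x\mapsto k_0]\,k_{\ge1},\\
\Sem{MN}e\,k&=\Sem{M}e\,(\Sem{N}e\cdot k),&
\Sem{\mu\alpha.[\beta]M}e\,k&=\Sem{M}e'\,(e'(\beta)),
\end{align*}
where $e'=e[\alpha\mapsto k]$.

\begin{defi}[Type Assignment \cite{BBL}]
Result, term and continuation types are
\[
\varrho::=\upsilon\mid\omega\mid\varrho\wedge\varrho,\quad
\delta::=\varrho\mid\kappa\to\varrho\mid\delta\wedge\delta,\quad
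\kappa::=\omega\mid\delta\times\kappa\mid\kappa\wedge\kappa .
\]
The pre-order $\le$ is the least one for which $\wedge$ is a meet with top $\omega$, the constructors $\to$ and $\times$ have their usual variance, and
\begin{gather*}
\varrho\sim\omega\to\varrho,\qquad
(\kappa\to\varrho)\wedge(\kappa\to\varrho')\sim\kappa\to(\varrho\wedge\varrho'),\\
\omega\sim\omega\times\omega,\qquad
(\delta\times\kappa)\wedge(\delta'\times\kappa')\sim(\delta\wedge\delta')\times(\kappa\wedge\kappa').
\end{gather*}
A basis $\Gamma$ gives term types to variables, and a name context $\Delta$ gives continuation types to names. Almost all their values are $\omega$. The system has the axiom $\Gamma\vdash x:\Gamma(x)\mid\Delta$, the usual rules for $\omega$, $\wedge$ and $\le$, and
\begin{gather*}
\frac{\Gamma,x{:}\delta\vdash M:\kappa\to\varrho\mid\Delta}{\Gamma\vdash\lambda x.M:\delta\times\kappa\to\varrho\mid\Delta}\qquad
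\frac{\Gamma\vdash M:\delta\times\kappa\to\varrho\mid\Delta\quad\Gamma\vdash N:\delta\mid\Delta}{\Gamma\vdash MN:\kappa\to\varrho\mid\Delta}\\[1mm]
\frac{\Gamma\vdash M:\delta\mid\Delta}{\Gamma\vdash[\alpha]M:\delta\times\Delta(\alpha)\mid\Delta}\qquad
\frac{\Gamma\vdash\mathsf C:(\kappa'\to\varrho)\times\kappa'\mid\alpha{:}\kappa,\Delta}{\Gamma\vdash\mu\alpha.\mathsf C:\kappa\to\varrho\mid\Delta}
\end{gather*}
We call $(\Gamma,\delta,\Delta)$ a \emph{typing of} $M$ if $\Gamma\vdash M:\delta\mid\Delta$ is derivable.
\end{defi}

A map $\Theta$ sends types to compact elements. It reads $\omega$ as $\bot$, $\upsilon$ as $\top$, $\wedge$ as join and $\times$ as pairing. The element $\Theta(\kappa\to\varrho)$ is the step function with value $\Theta(\varrho)$ above $\Theta(\kappa)$ and $\bot$ elsewhere. Let $e_{\Gamma,\Delta}$ send $x$ to $\Theta(\Gamma(x))$ and $\alpha$ to $\Theta(\Delta(\alpha))$. We use the following results without proof.

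\begin{thm}[{\cite[Sects.~2--5]{BBL}}]\label{thm:BBL}\leavevmode
\begin{enumerate}
\item $\Theta$ maps the types of each sort onto the compact elements of the corresponding domain. Two types are related by $\le$ if and only if their images are related by $\sqsupseteq$.
\item $\Gamma\vdash M:\delta\mid\Delta$ if and only if $\Theta(\delta)\sqsubseteq\Sem{M}e_{\Gamma,\Delta}$.
\item Convertible terms have the same denotation and the same typings.
\end{enumerate}
\end{thm}

\section{Streams and tests}\label{sec:tests}

The techniques of this section are known. We give proofs because we need the results for Parigot's contexts and for the model above.

\subsection{A calculus of streams}
We use a version of the stack calculus \cite{CES,Car} with halting constants. Fix an infinite set of \emph{markers} $m$, one of which is $\top$. A \emph{result} $r$ is a marker or $\bot$.

\begin{defi}[Stream Calculus]
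Let $\sigma,\tau,\zeta,\xi$ range over stream variables. Terms and commands are
\[
t,u::=\sigma_i\ \ (i\in\mathbb N)\mid\lambda\sigma.c,\qquad c::=r\mid t\star\pi .
\]
Put $\hat r=\lambda\sigma.r$. A \emph{stack} $\pi$ is an infinite sequence of terms such that, for all large $j$, either $\pi_j=\sigma_{j+s}$ with $\sigma$ and $s\in\mathbb Z$ fixed, or $\pi_j=\hat r$ with $r$ fixed. We also write $\sigma$ for the stack $(\sigma_j)_j$.

The substitution $[\pi/\sigma]$ replaces each $\sigma_i$ by $\pi_i$. The \emph{run} of a command repeats, at top level, the step
\[
(\lambda\sigma.c)\star\pi\longrightarrow c[\pi/\sigma].
\]
For closed $c$, let $\res(c)$ be the result at which the run stops, or $\bot$ if the run is infinite.
\end{defi}

\begin{lem}[Replacement]\label{lem:repl}
Let $c$ and $c'$ be closed, where $c'$ is obtained from $c$ by replacing occurrences of markers by commands. Capture is allowed, and different occurrences may be treated differently. If $\res(c)=\bot$, then $\res(c')=\bot$. If $\res(c)=m$ and every occurrence of $m$ is replaced by the same closed command $c_m$ (possibly $m$ itself), then $\res(c')=\res(c_m)$.
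\end{lem}
\begin{proof}
A step preserves the stated relation between $c$ and $c'$. So the runs proceed in parallel until that of $c$ stops.
\end{proof}

Write $t\preceq u$ if $\res(t\theta\star\pi)=m$ implies $\res(u\theta\star\pi)=m$, for all closing substitutions $\theta$, closed stacks $\pi$ and markers $m$. This pre-order is closed under substitution.

\begin{lem}[Context Lemma]\label{lem:ctx}
Let $c$ and $c'$ be closed, where $c'$ is obtained from $c$ by replacing subterms by $\preceq$-larger ones. If $\res(c)=m$, then $\res(c')=m$. Hence $\preceq$ is preserved by contexts.
\end{lem}
\begin{proof}
We use Howe's method \cite{How}. Let $\trianglelefteq$ be the least relation such that:
\begin{itemize}
\item $r\trianglelefteq r$;
\item $t\star\pi\trianglelefteq t'\star\pi'$ if $t\trianglelefteq t'$ and $\pi\trianglelefteq\pi'$ entrywise;
\item $\sigma_i\trianglelefteq u$ if $\sigma_i\preceq u$;
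\item $\lambda\sigma.c\trianglelefteq u$ if $c\trianglelefteq c'$ and $\lambda\sigma.c'\preceq u$ for some $c'$.
\end{itemize}
This relation is reflexive and compatible, and $t\trianglelefteq t'\preceq u$ implies $t\trianglelefteq u$. By induction on derivations, it is preserved when related stacks are substituted on its two sides.

For closed $c\trianglelefteq c'$ with $\res(c)=m$, we show $\res(c')=m$ by induction on the length of the run. The case $c=m$ is clear. Otherwise $c=(\lambda\sigma.c_1)\star\pi$ and $c'=u\star\pi'$, with $c_1\trianglelefteq c_1'$ and $\lambda\sigma.c_1'\preceq u$. Instantiating its free variables, we may take $\lambda\sigma.c_1'$ closed. Since $c_1[\pi/\sigma]\trianglelefteq c_1'[\pi'/\sigma]$, the command $(\lambda\sigma.c_1')\star\pi'$ has result $m$, and so has $c'$.
\end{proof}

Identify the variables of $\lambda\mu$ with the entries $\xi_0,\xi_1,\dots$ of a fixed stream variable, and its names with other stream variables. Define
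\begin{align*}
x^\circ&=x,&(\lambda x.M)^\circ&=\lambda\sigma.\,M^\circ[\sigma_0/x]\star\sigma_{\ge1},\\
(MN)^\circ&=\lambda\sigma.\,M^\circ\star(N^\circ\cdot\sigma),&(\mu\alpha.[\beta]M)^\circ&=\lambda\alpha.\,M^\circ\star\beta .
\end{align*}
An expression is \emph{plain} if it contains no marker other than $\top$. Plain expressions have the evident denotations:
\[
\Sem{\sigma_i}e=e(\sigma)_i,\quad\Sem{\lambda\sigma.c}e\,k=\Sem{c}e[\sigma\mapsto k],\quad\Sem{t\star\pi}e=\Sem{t}e\,(\Sem{\pi}e),\quad\Sem{r}e=r .
\]
Then $\Sem{M^\circ}=\Sem{M}$.

\begin{lem}[Adequacy]\label{lem:adeq}
If $c$ is closed and plain, then $\Sem{c}=\res(c)$.
\end{lem}
\begin{proof}
Steps preserve denotations, so it remains to show that $\Sem{c}=\top$ implies $\res(c)=\top$. Define realisability of types by closed plain terms and stacks as follows. Everything realises $\omega$, and an intersection is realised when both components are. Further,
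\begin{align*}
\pi\Vdash\delta\times\kappa&\iff\pi_0\Vdash\delta\text{ and }\pi_{\ge1}\Vdash\kappa,\\
t\Vdash\kappa\to\varrho&\iff\res(t\star\pi)\sqsupseteq\Theta(\varrho)\text{ for all }\pi\Vdash\kappa,
\end{align*}
and $\varrho$ is read as $\omega\to\varrho$. Every axiom and rule for $\le$ is valid for $\Vdash$. By Thm.~\ref{thm:BBL}(1) we may therefore speak of realising a compact element. Say that an arbitrary element is realised when all compact elements below it are.

Now $\pi\Vdash k$ if and only if $\pi_j\Vdash k_j$ for all $j$. Compact functions are finite joins of step functions, so $t\Vdash d$ if and only if $\res(t\star\pi)=\top$ whenever $\pi\Vdash k$ and $d\,k=\top$. Structural induction now shows the following: if $\theta(\sigma)\Vdash e(\sigma)$ for all $\sigma$, then $t\theta\Vdash\Sem{t}e$, and $\Sem{c}e=\top$ implies $\res(c\theta)=\top$.
\end{proof}

Let $e_\top$ be the greatest environment, and $\top_C$ the greatest element of $C$.

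\begin{lem}\label{lem:hnf}
$M$ reduces to a head normal form if and only if $\Sem{M}e_\top\top_C=\top$.
\end{lem}
\begin{proof}
Head normal forms have value $\top$, which gives one direction by Thm.~\ref{thm:BBL}(3).

Conversely, suppose the value is $\top$. Substitute the constant stack $\hat\top^\omega$ for every free variable of $M^\circ\star\sigma$. By Lem.~\ref{lem:adeq} the run stops at $\top$. Call a step a \emph{push} if it contracts the translation of an application, and let $|M|$ count the other steps. We use induction on $|M|$. Write $M=P\vec N$, where $P$ is not an application.

If $P$ is a variable, then $M$ is a head normal form. Let $P=\lambda x.P'$. If $\vec N$ is empty, then $|P'|=|M|-1$. If not, the head reduct of $M$ has measure $|M|-1$. In both cases induction applies.

If $P=\mu\alpha.\mathsf C$, then $M$ reduces to $\mu\alpha.[\beta]P'$, where $[\beta]P'=\mathsf C[\alpha\Leftarrow\vec N]$. After translation, $[\alpha\Leftarrow\vec N]$ differs from $[\vec N^\circ\cdot\alpha/\alpha]$ only by pending pushes, so $|P'|=|M|-1$. By induction $P'$ reduces to a head normal form $H$, and $\mu\alpha.[\beta]H$ is a head normal form after at most one renaming step.
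\end{proof}

\subsection{Tests}

\begin{defi}[Tests]
Test commands and test stacks are given by
\[
c::=r\mid\sigma_i\star T,\qquad T::=(\lambda\tau.c_0,\dots,\lambda\tau.c_{n-1},\hat\bot,\hat\bot,\dots).
\]
We write this stack as $(\lambda\tau.c_j)_{j<n}$. A \emph{test substitution} sends finitely many stream variables to closed plain test stacks, and all others to $\hat\bot^\omega$.
\end{defi}

\begin{lem}\label{lem:approx}
Let $c$ be plain, and let $\theta$ be a closing plain substitution with $\res(c\theta)=\top$. There is a test substitution $\theta'$ with $\Sem{\theta'}\sqsubseteq\Sem{\theta}$ and $\res(c\theta')=\top$.
\end{lem}
\begin{proof}
For plain, possibly open, terms and stacks, put $t^0=\hat\bot$ and $\pi^n=(\pi_j^n)_{j<n}$. Put $t^{n+1}=\lambda\sigma.c'$ with $\sigma$ fresh, where $c'$ depends on the run of $t\star\sigma$. It is $r$ if the run stops at $r$, it is $\tau_i\star\varpi^n$ if the run stops at $\tau_i\star\varpi$, and it is $\bot$ if the run is infinite. The bodies $c'$ are test commands, and the $\Sem{t^n}e$ form a chain below $\Sem{t}e$. Let $\mathcal A(t)e$ be its supremum. If the run stops at $\tau_i\star\varpi$ and $e_1=e[\sigma\mapsto k]$, continuity gives
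\begin{equation}\label{eq:A}
\mathcal A(t)e\,k=e_1(\tau)_i\,\big(\mathcal A(\varpi_j)e_1\big)_j .
\end{equation}

Let $\triangleleft$ be the least relation between closed plain terms and $D$ such that $t\eta\triangleleft\mathcal A(t)e$ whenever $\eta(\tau)_j\triangleleft e(\tau)_j$ for all $j$ and all $\tau$ free in $t$. We claim:
\[
\text{if $u\triangleleft d$, $\pi\triangleleft k$ entrywise and $\res(u\star\pi)=\top$, then $d\,k=\top$.}
\]
Use induction on the length of the run, and then on the derivation of $u\triangleleft d$. Let $u=t\eta$, $d=\mathcal A(t)e$ and $\eta_1=\eta[\pi/\sigma]$. The run of $u\star\pi$ begins with the $\eta_1$-instance of the run of $t\star\sigma$. So the latter stops, either at $\top$, and we are done, or at some $\tau_i\star\varpi$. In that case $\eta_1(\tau)_i\triangleleft e_1(\tau)_i$ and $\varpi_j\eta_1\triangleleft\mathcal A(\varpi_j)e_1$. If $t$ is an abstraction, the run of $\eta_1(\tau)_i\star\varpi\eta_1$ is shorter. If $t=\tau_i$, the run is the same and the derivation is smaller. The claim follows from \eqref{eq:A}.

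Now let $e(\tau)_j=\mathcal A(\theta(\tau)_j)$. The claim, applied to $(\lambda\sigma.c)\theta$ with $\sigma$ fresh, gives $\Sem{c}e=\top$. Since $e(\tau)=\bigsqcup_n\Sem{\theta(\tau)^n}$, continuity and Lem.~\ref{lem:adeq} let us take $\theta'(\tau)=\theta(\tau)^n$, for $\tau$ free in $c$ and $n$ large.
\end{proof}

\begin{prop}\label{prop:tests}
Let $\sigma$ be fresh. The following are equivalent:
\begin{enumerate}
\item $M\lesssim N$;
\item $\res((M^\circ\star\sigma)\theta)=\top$ implies $\res((N^\circ\star\sigma)\theta)=\top$, for all test substitutions $\theta$;
\item $M^\circ\preceq N^\circ$.
\end{enumerate}
\end{prop}
\begin{proof}
$(2)\Rightarrow(3)$: Suppose a closing substitution gives the result $m$ for $M^\circ\star\sigma$ and a different result for $N^\circ\star\sigma$. Replace $m$ by $\top$ and all other markers by $\bot$. By Lem.~\ref{lem:repl} the results become $\top$ and $\bot$. By Lem.~\ref{lem:approx} and~\ref{lem:adeq}, some test substitution gives the same two results.

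$(3)\Rightarrow(1)$: By Lem.~\ref{lem:ctx}, $\mathcal C[M]^\circ\preceq\mathcal C[N]^\circ$. Apply Lem.~\ref{lem:adeq} and~\ref{lem:hnf}.

$(1)\Rightarrow(2)$: Let a test substitution $\theta$ give the results $\top$ and $\bot$. Take $n$ larger than all lengths and indices in $\theta$. Obtain $\theta_n$ by changing, in every stack of $\theta$, the entries from position $n$ onwards to $\hat\top$. The result for $M$ remains $\top$ by monotonicity. The runs for $N$ under $\theta$ and $\theta_n$ proceed in parallel. If they stop, the first stops at a copy of one particular occurrence of $\bot$ in $\theta$, and that occurrence is unchanged when $n$ is large. So fix $n$ such that the result for $N$ remains $\bot$.

Take a fresh variable $z$, fresh names $\beta,\gamma$, and $\Omega=(\lambda x.xx)(\lambda x.xx)$. Translate the contents of $\theta_n$ into $\lambda\mu$ by
\begin{gather*}
\top^\bullet=z,\qquad\bot^\bullet=\Omega,\qquad(\tau_i\star T)^\bullet=y^\tau_i\,T^\bullet,\\
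(\lambda\tau.c)^\bullet=\lambda y^\tau_0\dots y^\tau_{n-1}.\mu\beta.[\gamma]c^\bullet,
\end{gather*}
where $T^\bullet$ is the list $T_0^\bullet\cdots T_{n-1}^\bullet$. When $z$ and $\gamma$ have top values, induction gives $\Sem{t^\bullet}=\Sem{t}$ and $\Sem{c^\bullet}\top_C=\Sem{c}$.

Start from the context $[\,]\,\theta_n(\sigma)^\bullet$. Wrap it in $(\lambda x.[\,])(x\theta_n)^\bullet$ for each free variable $x$ of $MN$, and in $(\mu\alpha.[\gamma][\,])\,\theta_n(\alpha)^\bullet$ for each free name $\alpha$. The resulting context satisfies $\Sem{\mathcal C[P]}e_\top\top_C=\Sem{(P^\circ\star\sigma)\theta_n}$ for $P=M,N$. By Lem.~\ref{lem:hnf}, $M\not\lesssim N$.
\end{proof}

\subsection{Decision trees}
A test may nest calls to its argument. The next lemma removes this nesting. It is a version of Padovani's theorem on transferring terms \cite{Pad}.

\begin{defi}[Decision Trees]
Let $V$ be a set of stream variables. A \emph{query} over $V$ is a command $q=\sigma_i\star T$, with $\sigma\in V$ and $T$ a closed test stack. A \emph{decision tree} $X$ over $V$ is a leaf $r$, or a node $(q,(X_m)_m)$ with one subtree for each marker of $q$. These markers are local to the node, and are kept distinct from all others.

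Under a closing substitution $\theta$, the \emph{value} of a leaf $r$ is $r$. The value of a node is that of $X_m$ if $\res(q\theta)$ is a marker $m$ of $q$. Otherwise the query \emph{aborts}, and the value is $\res(q\theta)$.
\end{defi}

A tree determines a test command: $|r|=r$, and $|(q,(X_m)_m)|$ is $q$ with each $m$ replaced by $|X_m|$. By Lem.~\ref{lem:repl}, the value of $X$ under $\theta$ is $\res(|X|\theta)$.

\begin{lem}\label{lem:tree}
For every test command $c$ with free variables in $V$, there is a finite decision tree over $V$ whose value under every closing $\theta$ is $\res(c\theta)$.
\end{lem}
\begin{proof}
Use induction on $c$; a result is a leaf. Let $c=\sigma_i\star(\lambda\tau.c_j)_{j<n}$, and take trees $X_j$ over $V\cup\{\tau\}$ for the $c_j$. Let $Q$ be the finite set of occurrences in the $X_j$ of queries over $V$. A \emph{table} is a partial map $f$ on $Q$ that sends a query to one of its markers.

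Obtain a tree $X_j^f$ over $\{\tau\}$ by working down from the root of $X_j$. Replace a node $q\in\mathrm{dom}f$ by its subtree at $f(q)$. Replace any other node $q\in Q$ by a fresh marker $\bar q$, and a leaf $m$ by a fresh marker $\bar m$. Then $T^f=(\lambda\tau.|X_j^f|)_{j<n}$ is a closed test stack.

The tree $Y^f$ starts with the query $\sigma_i\star T^f$. On the answer $\bar m$ it has the leaf $m$. On the answer $\bar q$ it makes the query $q$, and on the answer $m$ to that query it continues as $Y^{f[q\mapsto m]}$. Since tables grow, $Y^\emptyset$ is finite.

Fix $\theta$. Obtain $X_j^\theta$ from $X_j$ by resolving every $q\in Q$ as $\theta$ does, an aborting node becoming the leaf $\res(q\theta)$. The terms $(\lambda\tau.c_j)\theta$ and $\lambda\tau.|X_j^\theta|$ have the same result on every closed stack. Put $T^\theta=(\lambda\tau.|X_j^\theta|)_{j<n}$. By Lem.~\ref{lem:ctx}, $\res(c\theta)=\res(\theta(\sigma)_i\star T^\theta)$.

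Every table $f$ met when evaluating $Y^\emptyset$ agrees with $\theta$. So $T^\theta$ arises from $T^f$ by replacing each $\bar m$ by $m$, each $\bar q$ with $q$ aborting by $\res(q\theta)$, and the other $\bar q$ by certain commands. The evaluation can end at $f$ in three ways: the query $\sigma_i\star T^f$ aborts, it yields some $\bar m$, or it yields some $\bar q$ and $q$ aborts. In each case Lem.~\ref{lem:repl} shows that the value is $\res(\theta(\sigma)_i\star T^\theta)$.
\end{proof}

\section{Sequential types and full abstraction}\label{sec:seq}

Sequential types are the principal types of tests. To generate them, let $\Sigma$ range over maps from stream variables to continuation types that are almost everywhere $\omega$. Such maps are intersected pointwise, and $\Sigma\setminus\tau$ resets the value at $\tau$ to $\omega$. For a finite set $S$ of them, put $\delta_\tau(S)=\bigwedge_{\Sigma\in S}(\Sigma(\tau)\to\upsilon)$.

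\begin{defi}[Sequential Types]
For a plain test command $c$ we define a finite set $\pt(c)$. The set $\pt(\bot)$ is empty, and $\pt(\top)$ contains just the constant map $\omega$. The set $\pt(\sigma_i\star(\lambda\tau.c_j)_{j<n})$ contains, for each choice of subsets $S_j\subseteq\pt(c_j)$, the map
\[
\{\sigma:\underbrace{\omega\times\dots\times\omega}_{i}\times(\kappa\to\upsilon)\times\omega\}\ \wedge\bigwedge_{j<n,\ \Sigma\in S_j}(\Sigma\setminus\tau),
\]
where $\kappa=\delta_\tau(S_0)\times\dots\times\delta_\tau(S_{n-1})\times\omega$.

The \emph{sequential term types} are the types $\delta_\tau(\pt(c))$ with $\lambda\tau.c$ closed. The \emph{sequential continuation types} are the products $\delta_0\times\dots\times\delta_{n-1}\times\omega$ with $n\ge0$ and all $\delta_j$ sequential. A typing $(\Gamma,\kappa\to\upsilon,\Delta)$ is \emph{sequential} if $\kappa$ and all values of $\Gamma$ and $\Delta$ are.
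\end{defi}

For example, up to $\sim$ the types $\omega$, $\upsilon$, $\upsilon\times\omega\to\upsilon$ and $\omega\times\upsilon\times\omega\to\upsilon$ are sequential. The restriction applies to the conclusion of a derivation only.

\begin{lem}\label{lem:pt}
For a plain test command $c$, we have $\Sem{c}e=\top$ if and only if $\Theta(\Sigma)\sqsubseteq e$ for some $\Sigma\in\pt(c)$. Hence $\Theta$ maps the sequential continuation types onto the denotations of closed plain test stacks, and the sequential term types onto the denotations of their entries.
\end{lem}
\begin{proof}
Use induction on $c$; results are immediate. Let $c=\sigma_i\star(\lambda\tau.c_j)_{j<n}$, and put $S_j^e=\{\Sigma\in\pt(c_j)\mid\Theta(\Sigma\setminus\tau)\sqsubseteq e\}$. By induction,
\[
\Sem{\lambda\tau.c_j}e=\Theta(\delta_\tau(S_j^e)).
\]
The map given by a choice $(S_j)_j$ has its image below $e$ exactly when $S_j\subseteq S_j^e$ for all $j$ and $e(\sigma)_i\,(\Theta(\kappa))=\top$. By monotonicity, some choice has this property if and only if $(S_j^e)_j$ has it, that is, if and only if $\Sem{c}e=\top$. The last assertion follows from the displayed equation for closed terms.
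\end{proof}

\begin{thm}[Full Abstraction]\label{thm:FA}
For all $\lambda\mu$-terms, $M\lesssim N$ if and only if every sequential typing of $M$ is a typing of $N$.
\end{thm}
\begin{proof}
By Lem.~\ref{lem:pt}, the pairs $(e_{\Gamma,\Delta},\Theta(\kappa))$ given by sequential typings are exactly the denotations of test substitutions $\theta$. Here $\theta(\xi)$ accounts for $\Gamma$, the stacks $\theta(\alpha)$ for $\Delta$, and $\theta(\sigma)$ for $\kappa$. By Thm.~\ref{thm:BBL}(2) and Lem.~\ref{lem:adeq},
\[
\Gamma\vdash M:\kappa\to\upsilon\mid\Delta\iff\res((M^\circ\star\sigma)\theta)=\top .
\]
The same holds for $N$. Now apply Prop.~\ref{prop:tests}.
\end{proof}

The theorem fails without the restriction to sequential typings.

\begin{exa}[after David and Py \cite{DP}]\label{ex:DP}
Let $U=\mu\beta.[\alpha]y$ and $U'=\mu\beta.[\alpha]z$, and consider the normal forms
\[
M=\mu\alpha.[\alpha]\,x\,(\mu\beta.[\alpha]\,x\,U\,U')\,U,\qquad N=\mu\alpha.[\alpha]\,x\,U\,U .
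\]
Under a test substitution, the three calls of $x$ receive stacks that agree from position $2$ onwards. Queries to positions $0$ and $1$ always abort, since those entries ignore their argument. By Lem.~\ref{lem:tree}, either the three calls have one and the same result, or each has the result of its first argument, or each has that of its second. So $M$ and $N$ are observationally equivalent.

However, under the basis
\[
x:(\upsilon\times\omega\to\upsilon)\wedge(\omega\times\upsilon\times\omega\to\upsilon),\quad y:\omega,\quad z:\upsilon,
\]
the term $M$ has type $\upsilon$ and $N$ does not. Indeed, this basis interprets $x$ as $k\mapsto k_0\bot\sqcup k_1\bot$, $y$ as $\bot$ and $z$ as $\top$. That environment distinguishes $M$ from $N$ for every non-trivial lattice $R$ and every solution of the domain equations in lattices.
\end{exa}

\section{Separation by protocols}\label{sec:prot}

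From now on $M$ and $N$ are fixed normal forms. For a normal form $P$ define a command $c_P$, with a distinguished variable $\sigma$, by
\begin{gather*}
c_{xP_1\cdots P_n}=x\star((\lambda\sigma.c_{P_1})\cdots(\lambda\sigma.c_{P_n})\cdot\sigma),\\
c_{\lambda x.P}=c_P[\sigma_0/x,\ \sigma_{\ge1}/\sigma],\qquad c_{\mu\alpha.[\beta]P}=c_P[\beta/\sigma][\sigma/\alpha].
\end{gather*}
It has the same denotation as $P^\circ\star\sigma$, so by Lem.~\ref{lem:adeq} it can replace that command in Prop.~\ref{prop:tests}(2). Every command inside $c_P$ has a variable as its head, and every stack has a tail of variables. Let $Z$ be the set of free stream variables of $c_M$ and $c_N$. Choose $w\ge1$ such that all stacks in $c_M$ and $c_N$ are in their tails from position $w$ onwards.

\begin{defi}[The Forest of $M$ and $N$]
Each node $v$ carries a command $c_v$, and the two roots carry $c_M$ and $c_N$. Let $c_v=\tau_i\star\pi$, where $\pi_j=\zeta_{j+s}$ for $j\ge w$. We put $h(v)=\tau$ and $g(v)=\zeta$.

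For each $j<w$ the node has a child $vj$, which introduces a fresh variable $\sigma^{vj}$. If $\pi_j=\lambda\sigma^{vj}.c$, then $c_{vj}=c$. If $\pi_j$ is a variable, then $c_{vj}=\pi_j\star\sigma^{vj}$, and $vj$ is a \emph{copy node}. The \emph{scope} is $\Sc(v)=Z$ at the roots, and $\Sc(vj)=\Sc(v)\cup\{\sigma^{vj}\}$. \emph{Levels} are given by
\[
\lev(\tau)=0\ \ (\tau\in Z),\qquad\lev(v)=\lev(g(v)),\qquad\lev(\sigma^{vj})=\lev(v)+1 .
\]
The \emph{label} of $v$ is $(i,s,\lev(v))$. Finally, let $d$ be the greatest depth of a node that is not a copy node, and delete all proper descendants of nodes of level greater than $d$.
\end{defi}

The level of a node is at most its depth, so nodes of level $d+1$ are copy nodes. Children of copy nodes are copy nodes, and the level rises by one from any node to a copy child. The forest is therefore finite.

\begin{defi}[Protocols]
A \emph{protocol} has a set of \emph{codes}, a set of \emph{messages}, and a function $F$. This function sends a label, two codes and a finite list of messages to one of the \emph{actions}
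\[
\ask(j,a),\qquad\exit(1,m),\qquad\exit(2,m),\qquad\fail .
\]
Here $j<w$, $a$ is a code and $m$ is a message. Asks are allowed only for labels of level at most $d$.

Let $\rho$ assign codes to $\Sc(v)$. The \emph{evaluation} of $(v,\rho)$, if it terminates, has an \emph{outcome}: either $\bot$, or a pair $(\tau,m)$ with $\tau\in\Sc(v)$. It is carried out by an \emph{agent}, which starts with an empty list. The agent repeatedly applies $F$ to the label of $v$, the codes $\rho(h(v))$ and $\rho(g(v))$, and its current list.
\begin{itemize}
\item The actions $\exit(1,m)$, $\exit(2,m)$ and $\fail$ end the evaluation, with outcomes $(h(v),m)$, $(g(v),m)$ and $\bot$ respectively.
\item The action $\ask(j,a)$ evaluates $(vj,\rho[\sigma^{vj}\mapsto a])$. If the outcome is $(\sigma^{vj},m)$, the ask \emph{returns} $m$, which is appended to the list. Any other outcome becomes the outcome of $(v,\rho)$, and the ask is called \emph{final}.
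\end{itemize}
A protocol, with an assignment $\rho_0$ on $Z$, \emph{separates} $M$ from $N$ if both roots terminate under $\rho_0$, that of $M$ with an outcome other than $\bot$ and that of $N$ with $\bot$. Its \emph{cost} is the total number of asks made, at all nodes, in these two evaluations.
\end{defi}

An agent sees only its label, two codes and the replies to its own asks. In particular it cannot tell whether $h(v)$ was introduced above or below $g(v)$.

\begin{prop}\label{prop:prot}
$M\not\lesssim N$ if and only if some protocol separates $M$ from $N$. From a separating protocol with a finite table one can compute a sequential typing of $M$ that is not a typing of $N$.
\end{prop}
\begin{proof}
$(\Rightarrow)$: Take closed test stacks as codes and markers as messages. Consider an agent with label $(i,s,l)$ and codes $a,b$. In its own computations it keeps the markers of $a$, of $b$ and of its queries apart.

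If $l>d$, it takes $\res(a_i\star b)$. It does $\exit(1,m)$ on a marker $m$ of $a$, does $\exit(2,m)$ on a marker $m$ of $b$, and fails on $\bot$.

If $l\le d$, it writes $a_i=\lambda\tau.c$ and follows a decision tree for $c$, given by Lem.~\ref{lem:tree}. At a leaf $m$ it does $\exit(1,m)$, and at a leaf $\bot$ it fails. A query $\tau_j\star T$ with $j<w$ becomes $\ask(j,T)$. For $j\ge w$ the agent takes $\res(b_{j+s}\star T)$ itself. It continues in the tree on a marker of $T$, does $\exit(2,m)$ on a marker $m$ of $b$, and fails on $\bot$.

Given $\rho$, obtain $\theta_\rho(\tau)$ from $\rho(\tau)$ by renaming each marker $m$ to a marker $m^\tau$, injectively in $(m,\tau)$. We claim that $(v,\rho)$ has outcome $(\tau,m)$ if $\res(c_v\theta_\rho)=m^\tau$, and outcome $\bot$ if that result is $\bot$. Use induction on the height of $v$. A node of level $d+1$ is a copy node, so the claim is immediate there. Otherwise let $\pi$ be the stack of $c_v$. The result of $c_v\theta_\rho$ is the value on $\pi\theta_\rho$ of the decision tree, with its leaves renamed. For $j\ge w$ we have $\pi_j\theta_\rho=\theta_\rho(g(v))_{j+s}$. For $j<w$ and $\rho'=\rho[\sigma^{vj}\mapsto T]$, the command $\pi_j\theta_\rho\star\theta_{\rho'}(\sigma^{vj})$ has the same result as $c_{vj}\theta_{\rho'}$. So the agent answers every query correctly, and the claim follows.

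It remains to take for $\rho_0$ the test substitution given by Prop.~\ref{prop:tests}.

$(\Leftarrow)$: Only finitely many values of $F$ are used, and we set all others to $\fail$. So we may assume that there are finitely many codes, that the messages form a finite initial segment of $\mathbb N$, and that $F$ fails on long lists. Let $I$ exceed all $i$ and $|s|$ occurring in labels, and let $J=w+2I$. Number the triples $(s,b,l)$ with $|s|<I$, $b$ a code and $l\le d+1$ consecutively from $0$, writing $\#(s,b,l)$.

For a family $H=(H_m)_m$ of test commands, we define a test stack $S_n(a,l,H)$. Its low entries implement agents. Its high entries let an agent read $s$, $a$, $l$ and $H$ through the tail of its argument:
\begin{align*}
S_n(a,l,H)_i&=\lambda\tau.\ \tau_J\star\big(\lambda\zeta.\,U_n((i,s,l'),a,b,H,\varepsilon)\big)_{\#(s,b,l')}&&(i<I),\\
S_n(a,l,H)_{J+s}&=\lambda\tau.\ \tau_{\#(s,a,l)}\star(\lambda\zeta.H_m)_m&&(|s|<I).
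\end{align*}
All other entries are $\hat\bot$, and no variable of $H$ is captured. For a label $\ell$ of level $l'$, the command $U_n(\ell,a,b,H,\vec m)$ is defined by cases on $F(\ell,a,b,\vec m)$:
\[
\begin{array}{ll}
\exit(1,m):&H_m\\
\exit(2,m):&\zeta_m\star\hat\bot^\omega\\
\ask(j,a'),\ n>0:&\tau_j\star S_{n-1}\big(a',\,l'+1,\,(U_n(\ell,a,b,H,\vec m\,m))_m\big)\\
\text{otherwise}:&\bot .
\end{array}
\]
The recursion ends because $n$ decreases or the list grows.

Suppose that $\theta(\sigma)=S_{n_\sigma}(\rho(\sigma),\lev(\sigma),H^\sigma)$ for all $\sigma\in\Sc(v)$, with $H^\sigma$ closed and $n_\sigma$ at least the height of $v$. We claim that $c_v\theta$ runs to $H^\sigma_m$ if $(v,\rho)$ has outcome $(\sigma,m)$, and runs to $\bot$ if it has outcome $\bot$.

Use induction on the height. Let $\ell=(i,s,l')$ be the label of $v$, let $\pi$ be its stack, and write $h,g$ for $h(v),g(v)$. The term $\theta(h)_i$ first calls $(\pi\theta)_J=\theta(g)_{J+s}$, which selects the branch $\#(s,\rho(g),l')$. So the run reaches $U_{n_h}(\ell,\rho(h),\rho(g),H^h,\varepsilon)$, with $\pi\theta$ for $\tau$ and $(\lambda\zeta.H^g_m)_m$ for $\zeta$. From there it follows the agent, the induction hypothesis being used at each ask. This proves the claim.

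Taking $H^\sigma_m=\top$ for $\sigma\in Z$, we get a test substitution with result $\top$ for $c_M$ and $\bot$ for $c_N$. So $M\not\lesssim N$. The required typing is computed from this substitution as in the proof of Thm.~\ref{thm:FA}.
\end{proof}

\section{Finite completeness and decidability}\label{sec:bound}

Prop.~\ref{prop:prot} makes separability semi-decidable. To decide it, we bound the cost. Fix an arbitrary protocol $F$. An \emph{instance} is a pair $(v,\rho)$ whose evaluation under $F$ terminates. Its \emph{script} is the sequence of actions of its own agent, together with the replies. A script consists of returning asks, followed by an exit, a failure or a final ask.

\subsection{Shapes}
A shape records which kinds of ask occur in an evaluation. Like an idempotent intersection, it forgets their order and number.

\begin{defi}[Shapes and Edges]
The \emph{shape} of an instance $(v,\rho)$ is a tuple $\varphi=(v,\Phi,\psi^*,o)$, defined by induction on the height of $v$. The shape of an ask is the shape of the instance it evaluates. Then:
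\begin{itemize}
\item $\Phi$ is the set of shapes of the returning asks in the script;
\item $\psi^*$ is the shape of the final ask, and is absent if there is none;
\item $o$ is $\tau$ if the outcome is some $(\tau,m)$, and $\bot$ otherwise.
\end{itemize}

A shape at $v$ has \emph{edges}, which are subsets of $\Sc(v)$. One of them is its \emph{main edge}. An edge $E$ of a shape at a child $vj$ is \emph{inner} if $\sigma^{vj}\in E$, and \emph{outer} otherwise. For inner $E$ write $E^-=E\setminus\{\sigma^{vj}\}$, and put
\[
L(v,\Phi)=\{h(v),g(v)\}\cup\bigcup\{E^-\mid E\text{ is an inner edge of some }\psi\in\Phi\}.
\]
The edges of $\varphi$ are:
\begin{enumerate}
\item the set $L=L(v,\Phi)$;
\item the outer edges of $\psi^*$ and of the members of $\Phi$;
\item the sets $E^-\cup L$, for the inner edges $E$ of $\psi^*$.
\end{enumerate}
If there is no final ask, the main edge is $L$. Otherwise it is the edge obtained by (2) or (3) from the main edge of $\psi^*$.
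\end{defi}

Shapes contain no codes or messages, so their number has a bound that can be computed from the forest alone. By induction, $o$ belongs to the main edge unless $o=\bot$. In particular, \emph{the main edge of a returning ask is inner}.

The next lemma says that codes interact only within edges.

\begin{lem}[Gluing]\label{lem:glue}
Let $\varphi$ be a shape at $v$ with main edge $E_0$, and let $\rho$ assign codes to $\Sc(v)$. Suppose that each edge $E$ of $\varphi$ has a \emph{witness}: an instance $(v,\rho_E)$ of shape $\varphi$ such that $\rho_E$ and $\rho$ agree on $E$. Then $(v,\rho)$ is an instance of shape $\varphi$, with the same outcome as $(v,\rho_{E_0})$.
\end{lem}
\begin{proof}
Use induction on the height of $v$. Let $\varphi=(v,\Phi,\psi^*,o)$ and $L=L(v,\Phi)$. We first prove:
\begin{itemize}
\item[$(*)$] If $(v,\rho')$ has shape $\varphi$ and $\rho'$ agrees with $\rho$ on $L$, then $(v,\rho)$ makes the same returning asks, with the same shapes and replies, and then takes the last action of $(v,\rho')$.
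\end{itemize}
The two agents start with the same label and codes. Suppose they have had the same replies so far, and that $(v,\rho')$ next makes a returning $\ask(j,a)$ of shape $\psi\in\Phi$. We apply the induction hypothesis to $\psi$ and $\rho[\sigma^{vj}\mapsto a]$. An inner edge $E$ of $\psi$ has the witness $\rho'[\sigma^{vj}\mapsto a]$, because $E^-\subseteq L$. An outer edge $E$ of $\psi$ is an edge of $\varphi$. The instance $(v,\rho_E)$ makes some ask of shape $\psi$, and the instance evaluated by that ask is a witness for $E$. The main edge of $\psi$ is inner, so the reply is the same as for $\rho'$. This proves $(*)$.

If there is no final ask, then $E_0=L$, and $(*)$ for $\rho_L$ gives the result. Otherwise, by $(*)$ for $\rho_L$, the agent of $(v,\rho)$ next makes some $\ask(j,a)$. We apply the induction hypothesis to $\psi^*$ and $\rho[\sigma^{vj}\mapsto a]$. For an outer edge $E$ of $\psi^*$, the final ask of $(v,\rho_E)$ gives a witness. For an inner edge $E$, put $E'=E^-\cup L$. By $(*)$ for $\rho_{E'}$, the final ask of $(v,\rho_{E'})$ has the same code $a$, so it gives a witness for $E$.

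Hence this ask of $(v,\rho)$ has shape $\psi^*$ and the outcome of the final ask of $(v,\rho_{E_0})$. It is therefore final, and the lemma follows.
\end{proof}

Let $\Phi$ be a set of shapes at children of $v$. An instance at $v$ \emph{covers} $\Phi$ if every member of $\Phi$ is the shape of one of its returning asks. Its \emph{$\Phi$-prefix} is the list of replies in the longest initial part of its script that consists of returning asks with shapes in $\Phi$.

\begin{lem}[Prediction]\label{lem:pred}
Two instances at $v$ that cover $\Phi$ and agree on $L(v,\Phi)$ have the same $\Phi$-prefix.
\end{lem}
\begin{proof}
Suppose that $(v,\rho)$ and $(v,\rho')$ have had the same replies so far, and that $(v,\rho')$ next makes a returning $\ask(j,a)$ of shape $\psi\in\Phi$. Apply Lem.~\ref{lem:glue} to $\psi$ and $\rho[\sigma^{vj}\mapsto a]$. The inner edges have the witness $\rho'[\sigma^{vj}\mapsto a]$. For the outer edges, use any ask of shape $\psi$ made by $(v,\rho)$; there is one because $(v,\rho)$ covers $\Phi$. So the next ask of $(v,\rho)$ has shape $\psi$ and the same reply. The argument is symmetric in $\rho$ and $\rho'$.
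\end{proof}

\begin{defi}[Guesses]
A \emph{guess} is a triple $(v,\Phi,\chi)$, where $\chi$ is the restriction to $L(v,\Phi)$ of the assignment of some instance at $v$ that covers $\Phi$. Its \emph{prediction} is the $\Phi$-prefix of that instance, which is well defined by Lem.~\ref{lem:pred}. Its \emph{rank} is the cardinality of $\Phi$. The guess is \emph{over} a set $B$ of codes if $\chi$ takes its values in $B$.
\end{defi}

\subsection{A protocol of bounded cost}
By Lem.~\ref{lem:pred}, an agent that knew its node, the shapes $\Phi$ met so far, and the codes on $L(v,\Phi)$ would only have to make one returning ask of each shape. An actual agent knows none of these. We arrange that it learns a bounded set containing the relevant codes, and let it keep a set of competing guesses.

To this end agents send codes to the variables in their scope. The only way to send anything is to exit, which abandons the evaluation in progress. So the receiver acknowledges the code and asks again.

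\begin{defi}[The Protocol $G$]
A code of $G$ is a triple $(a,K,A)$. Here $a$ is a code of $F$, the \emph{cargo} $K$ is a finite set of codes of $F$ containing $a$, and $A$ is a set of \emph{acknowledged} codes of $F$. We write $\all$ for the set of all codes of $F$. The messages are $\ret(m)$, for messages $m$ of $F$, and $\note(b)$, for codes $b$ of $F$.

An agent with label $\ell$ and codes $(a_1,K_1,A_1)$ and $(a_2,K_2,A_2)$ maintains:
\begin{itemize}
\item a list $\vec m$ of messages of $F$, initially empty;
\item a set $B$ of codes of $F$, initially $K_1\cup K_2$;
\item a list $W$ of pairs $(j,a)$, initially empty;
\item a set $\mathcal G$ of guesses, initially all those of rank $0$ over $B$, at all nodes.
\end{itemize}
To \emph{post} $b$ to side $i\in\{1,2\}$, it does nothing if $b\in A_i$, and does $\exit(i,\note(b))$ otherwise. To \emph{broadcast}, it posts every member of $B$ to both sides, in some fixed order. It then does $\ask(j,(a,B\cup\{a\},\all))$ for each $(j,a)$ in $W$, discarding the replies.

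The agent starts with a broadcast. It then repeats the following, according to the action $F(\ell,a_1,a_2,\vec m)$.
\begin{enumerate}
\item On $\fail$ it fails. On $\exit(i,m)$ it does $\exit(i,\ret(m))$.
\item On $\ask(j,a)$, if $\mathcal G\neq\emptyset$ and there is an $m$ such that the predictions of all guesses in $\mathcal G$ begin with $\vec m\,m$, it \emph{skips} the ask and appends $m$ to $\vec m$.
\item Otherwise it \emph{performs} the ask. It sets $K=B\cup\{a\}$ and $A=\emptyset$, and does $\ask(j,(a,K,A))$. While the reply is some $\note(b)$, it adds $b$ to $A$ and to $B$, broadcasts, and asks again with the same $K$.

On a reply $\ret(m)$, it adds $(j,a)$ to $W$, broadcasts, and appends $m$ to $\vec m$. It removes from $\mathcal G$ the guesses whose predictions do not begin with the new $\vec m$. If $p$ is the least rank of a removed guess, it adds all guesses over $B$ of rank greater than $p$ whose predictions begin with the new $\vec m$.
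\end{enumerate}
\end{defi}

This program is deterministic, and it cannot skip forever because predictions are finite. So it defines a protocol.

For an agent at node $u$, a post to side $1$ or $2$ is called a post to $h(u)$ or $g(u)$ respectively. The acknowledged set of a variable is consulted only by posts to that variable. This has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If the acknowledged set of $\tau\in\Sc(v)$ is changed from $\all$ to $A$, then the evaluation at $v$ is unchanged until the first post to $\tau$ of some $b\notin A$. If there is such a post, the evaluation ends there with outcome $(\tau,\note(b))$.
\end{itemize}

\begin{lem}[Simulation]\label{lem:sim}
There are functions $\beta_v:\mathbb N\to\mathbb N$, computable from the forest and independent of $F$, with the following property. Let $(v,\rho)$ be an instance of shape $\varphi$. For $\tau\in\Sc(v)$, let $K_\tau\ni\rho(\tau)$ have at most $n$ elements. Consider the evaluation under $G$ of $v$ with the codes $(\rho(\tau),K_\tau,\all)$.
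\begin{enumerate}
\item It terminates with the outcome of $(v,\rho)$, a message $m$ becoming $\ret(m)$.
\item If $\sigma$ and $\tau$, possibly equal, belong to a common edge of $\varphi$, then every member of $K_\tau$ is posted to $\sigma$ during it.
\item It makes at most $\beta_v(n)$ asks and posts, counted over all its agents.
\end{enumerate}
\end{lem}
\begin{proof}
Use induction on the height of $v$.

\emph{Performing an ask.} Suppose that $W$ contains only returning asks of the script of $(v,\rho)$. By induction the asks of a broadcast return, and its posts never exit, so every broadcast completes.

Let the agent perform an $\ask(j,a)$ of that script, of shape $\psi$. By induction, the evaluation of $vj$ with the code $(a,K,\all)$ is finite. By $(\dagger)$, the agent receives one note for each distinct code that this evaluation posts to $\sigma^{vj}$. Its last repetition of the ask is that whole evaluation, so it has the outcome prescribed by $F$. By part (2) for $\psi$,
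\begin{equation}\label{eq:note}
\begin{gathered}
\text{if $E$ is an inner edge of $\psi$ and $\tau\in E^-$,}\\
\text{then every member of $K_\tau$ is received in a note.}
\end{gathered}
\end{equation}

\emph{Part (1).} We show that the following invariant holds at the start of each round of the main loop. The list $\vec m$ consists of the replies to an initial part of the script, and $W$ consists of asks from that part. Moreover, if $\Phi$ is the set of shapes of the asks in that part and $L=L(v,\Phi)$, then:
\begin{itemize}
\item[(a)] every member of $\Phi$ is the shape of an ask in $W$;
\item[(b)] $K_\tau\subseteq B$ for all $\tau\in L$;
\item[(c)] the \emph{true guess} $(v,\Phi,\rho|_L)$ belongs to $\mathcal G$.
\end{itemize}
This holds initially. Suppose the next action of the script is a returning ask with shape in $\Phi$ and reply $m$. Then the prediction of the true guess begins with $\vec m\,m$. Whether the ask is skipped or performed, $m$ is appended and the true guess is kept.

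For any other next action, the prediction of the true guess is exactly $\vec m$, so there is no skip. An exit, a failure or a final ask then gives the correct outcome. A returning ask of a new shape $\psi$ is performed. Afterwards (a) holds for $\Phi\cup\{\psi\}$, and (b) holds by \eqref{eq:note}. The old true guess is removed. The new one has greater rank, is over $B$ by (b), and has a prediction beginning with the new list. So it is added, which gives (c). The script is finite, so part (1) follows.

\emph{Part (2).} Whenever (a) holds, a broadcast posts all of the current $B$ to every $\sigma\in L$. For $h(v)$ and $g(v)$ it does so directly. Any other $\sigma\in L$ shares an edge with $\sigma^{vj}$ in the shape of some ask $(j,a)$ in $W$. The broadcast repeats that ask with a cargo containing $B$, and the induction hypothesis applies.

Now let $\varphi=(v,\Phi,\psi^*,o)$ and $L=L(v,\Phi)$, and consider the three kinds of edge.

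For the edge $L$, take the broadcast after the last performed returning ask, or the initial broadcast if there is none. At that point (a) and (b) hold for $\Phi$, and the claim follows.

For an outer edge of $\psi^*$ or of some $\psi\in\Phi$, an ask of that shape is performed, so the claim holds by induction.

Consider an edge $E^-\cup L$, with $E$ an inner edge of $\psi^*$. The case $\sigma,\tau\in L$ has been treated, and the case $\sigma,\tau\in E^-$ holds by induction. Let $\tau\in L$ and $\sigma\in E^-$. By (b), the cargo of the final ask contains $K_\tau$, and by induction that cargo is posted to $\sigma$. Finally let $\tau\in E^-$ and $\sigma\in L$. By \eqref{eq:note}, each member of $K_\tau$ is received in a note, and the broadcast that follows posts it to $\sigma$.

\emph{Part (3).} Let $\beta'$ be an increasing computable bound for the functions of the children of $v$. Put $x_0=2n$ and $x_{t+1}=x_t+\beta'(x_t+1)$. After $t$ performed asks we have $|B|\le x_t$. Indeed, all cargoes in the scope of the next performed ask then have at most $x_t+1$ elements, so that ask produces at most $\beta'(x_t+1)$ notes. All guesses in $\mathcal G$ are over $B$. Hence $|\mathcal G|\le y_t$ after $t$ performed asks, for a number $y_t$ computable from $t$, $n$ and the forest.

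Let $p_0$ bound the number of shapes, and let $n_p$ count the guesses of rank $p$ in $\mathcal G$. When an ask is performed and returns, some guess is removed; otherwise, since $\mathcal G\ne\emptyset$ by (c), the ask would have been skipped. Only guesses of rank greater than the least removed rank are added. So $(n_0,\dots,n_{p_0})$ strictly decreases in the lexicographic order. Skips leave this vector unchanged.

Consider the strictly decreasing finite sequences in $\mathbb N^{p_0+1}$ whose $t$-th member has all entries at most $y_t$. They form a finitely branching tree with no infinite branch. By K\"onig's lemma the tree is finite, and exhaustive search computes its height. This gives a computable bound $t^*$ on the number of performed asks, including a final one.

Let $x=x_{t^*}+1$. Each performed ask involves at most $\beta'(x)+1$ repetitions and at most as many broadcasts. Each broadcast makes at most $2x$ posts and $t^*$ asks of its own. Each evaluation of a child makes at most $\beta'(x)$ asks and posts, by induction and $(\dagger)$. Together these bounds give $\beta_v(n)$.
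\end{proof}

\begin{prop}\label{prop:bound}
Let $v_M$ and $v_N$ be the two roots. If some protocol separates $M$ from $N$, then one does so with cost at most $\beta_{v_M}(1)+\beta_{v_N}(1)$.
\end{prop}
\begin{proof}
If $F$ separates with the assignment $\rho_0$, take $G$ with the assignment $\tau\mapsto(\rho_0(\tau),\{\rho_0(\tau)\},\all)$, and apply Lem.~\ref{lem:sim}.
\end{proof}

\subsection{The main result}

\begin{thm}[Finite Completeness and Decidability]\label{thm:main}
From $\lambda\mu$-normal forms $M$ and $N$ one can compute a finite set $\mathcal S$ of sequential typings such that
\[
M\lesssim N\iff\text{every typing of $M$ in $\mathcal S$ is a typing of $N$.}
\]
It is decidable whether $M\lesssim N$. If not, one can compute a sequential typing of $M$ that is not a typing of $N$.
\end{thm}
\begin{proof}
Compute the bound $k$ of Prop.~\ref{prop:bound}. A separation of cost at most $k$ uses at most $k+|Z|$ codes, at most $k+2$ messages, and lists of length at most $k$. Rename codes and messages to initial segments of $\mathbb N$, and set all unused values of the protocol to $\fail$. This leaves a finite, computable list of candidate tables and initial assignments, each failing on lists longer than $k$.

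The forest is finite, so every evaluation under a candidate terminates. We can therefore check which candidates separate. By Prop.~\ref{prop:prot} and~\ref{prop:bound}, one of them does if and only if $M\not\lesssim N$.

Let $\mathcal S$ consist of the sequential typings obtained from the candidates by the construction in Prop.~\ref{prop:prot}. If $M\not\lesssim N$, a separating candidate gives a member of $\mathcal S$ that is a typing of $M$ and not of $N$. If $M\lesssim N$, there is no such member, by Thm.~\ref{thm:FA}.
\end{proof}

\begin{cor}\label{cor:norm}
There is an algorithm that, given two $\lambda\mu$-terms having normal forms, decides whether they are observationally equivalent.
\end{cor}
\begin{proof}
Find normal forms by searching through the reducts. By Thm.~\ref{thm:BBL}(3) and~\ref{thm:FA}, they are equivalent to the given terms. Apply Thm.~\ref{thm:main} in both directions.
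\end{proof}

The corollary covers all strongly normalising terms, and so all of Parigot's simply typed proof terms, compared in arbitrary untyped contexts. It cannot be extended to all terms. By Lem.~\ref{lem:hnf} and Thm.~\ref{thm:FA}, a term is equivalent to $\Omega$ exactly when it has no head normal form, and this is undecidable already for $\lambda$-terms.

\section{Related work}\label{sec:rel}

After \cite{BBL}, intersection types for $\lambda\mu$ were developed mainly to study normalisation and approximation. Van Bakel \cite{vB} does this with strict types, Kesner and Vial \cite{KV} with non-idempotent types, and de'Liguoro \cite{dL} for $\Lambda\mu$. Barbarossa \cite{Bar} develops resource approximation for $\lambda\mu$. The encoding into the $\pi$-calculus of van Bakel and Vigliotti \cite{BV} is fully abstract for equivalences based on weak head reduction and weak approximants. None of these works characterises $\lesssim$.

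Saurin \cite{Sau} restores separation by passing to $\Lambda\mu$, and Carraro \cite{Car} makes the analogous extension of the stack calculus. Lassen \cite{Las} shows that head normal form bisimilarity is fully abstract for Saurin's calculus, and that it is not for Parigot's.

The closest precedents for Thm.~\ref{thm:FA} come from observable sequentiality \cite{CCF}. Laird \cite{Lai} proves that his bistable model is universal for the simply typed $\lambda$-calculus with $\bot$ and $\top$. L\"ow and Streicher \cite{LS} prove that an infinitary CPS target language is universal for a $D_\infty$-like model in locally boolean domains. These results make a fully abstract sequential semantics for $\lambda\mu$ unsurprising. Thm.~\ref{thm:FA} obtains one within the type system of \cite{BBL}, for Parigot's finite contexts without constants. Universality does not by itself decide equality in an infinite model.

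The closest precedents for Thm.~\ref{thm:main} are the decidability of minimal models, due to Padovani \cite{Pad}, and of unary PCF, due to Loader \cite{Lo1}. In both, a simple type confines contexts to finitely many equivalence classes. Here there is no such type, even when $M$ and $N$ are typeable, since the contexts are untyped. Nor is decidability automatic under finiteness assumptions: it fails for finitary PCF \cite{Lo2}.

Several ingredients of our proof are borrowed. Lem.~\ref{lem:tree} is Padovani's idea. Abandoning a computation and repeating it with a larger table is familiar from sequential algorithms \cite{CCF}. Lem.~\ref{lem:glue} is modelled on the rectangle argument of communication complexity, and bounding controlled descending sequences by K\"onig's lemma is standard. As far as we know, the reduction to protocols and the bound of Sect.~\ref{sec:bound} are new.

\section*{Conclusions}

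The sequential typings of the system of \cite{BBL} characterise the observational pre-order of Parigot's $\lambda\mu$-calculus. For two normal forms, finitely many computable typings suffice, and the pre-order is decidable. Thus the decidability that follows from B\"ohm's theorem holds in $\lambda\mu$, even though the theorem itself fails. Our bound is very large, and we have not determined the complexity of the problem.

\end{document}
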